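\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\D{\mathcal{D}}
\newcommand\A{\mathfrak{A}}
\newcommand\DD{\mathfrak{D}}
\newcommand\g{\mathfrak{g}}
\newcommand\Y{\mathcal{Y}}
\newcommand\E{\mathrm{E}}
\newcommand\Einv{\mathrm{E}_{\mathrm{inv}}}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}

\title[Invariant Euler--Lagrange equations for pseudogroups]{On globally invariant Euler--Lagrange equations for arbitrary pseudogroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kruglikov, Schneider and Steneker expressed the Euler--Lagrange equations of an invariant Lagrangian through global differential invariants, for curves under a finite-dimensional, algebraic and transitive pseudogroup. We prove such a formula for submanifolds of any dimension and for every pseudogroup that is transitive or analytic. No invariant coframe needs to exist. We also allow differential constraints, obtain a sharp bound on the number of invariant equations, and extend the formula to singular jets.
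\end{abstract}

\maketitle

\section{Introduction}

A variational problem for $p$-dimensional submanifolds of a manifold $M^{p+m}$ is given by a Lagrangian $\lambda$, and its extremals satisfy the $m$ Euler--Lagrange equations $\E(\lambda)=0$. If a pseudogroup $G$ preserves $\lambda$, we can write $\lambda=L\,\varpi$ with a differential invariant $L$ and a fixed invariant volume element $\varpi$. One would then like to pass from $L$ to the equations without returning to jet coordinates.

After examples by Griffiths \cite{Gr} and Anderson \cite{An}, this was achieved locally for finite-dimensional Lie groups by Itskov \cite{It}, via orbit reduction, and by Kogan--Olver \cite{KO}, via moving frames. The Kogan--Olver formula is
\begin{equation}\label{KO}
\E(L\,\varpi)=W\cdot\Einv(L),\qquad
\Einv(L)=\mathcal A^*\mathcal E(L)-\mathcal B^*\mathcal H(L).
\end{equation}
Here $\mathcal E(L)$ and $\mathcal H(L)$ are the invariant Eulerian and Hamiltonian. The invariant differential operators $\mathcal A,\mathcal B$ and the matrix relative invariant $W$ do not depend on $L$.

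Building on the global Lie--Tresse theorem \cite{KL}, Kruglikov, Schneider and Steneker \cite[Theorem 3]{KSS} proved \eqref{KO} with global rational invariants, for $p=1$ and a finite-dimensional algebraic pseudogroup acting transitively. They point out that $G$ may be infinite-dimensional if the jet space carries an invariant coframe. Moving frames supply local coframes for pseudogroups that eventually act freely \cite{OP}; see \cite{Kr} for their relation to global invariants. For many pseudogroups there is no such coframe. Nevertheless, Itskov \cite{It} expected his results to persist for analytic actions of infinite-dimensional groups.

We show that the coframe is not needed. Let $G$ be any pseudogroup that is transitive or analytic, and let $p$ be arbitrary. Our results are the following.
\begin{enumerate}
\item Formula \eqref{KO} holds with global rational invariants as soon as $G$ has $p$ independent invariants, and a simpler formula holds otherwise. The matrix $W$ has size $m\times s$ and rank $s$, for some $s\le m$ (Theorem \ref{main}).
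\item For a transitive Lie pseudogroup, let $\g^k$ be the space of $k$-jets of its vector fields at a point. An invariant rational coframe exists if $\dim\g^k=o(k^p)$, and only if $\dim\g^k=O(k^p)$. Algebraicity plays no role (Theorem \ref{size}).
\item Let $r$ be the number of differentially independent invariants. Also under differential constraints, the Euler--Lagrange system reduces to $r$ invariant equations for curves, and to $r+1$ in general. These bounds are sharp (Theorem \ref{reduced}).
\item If $G$ has two independent invariants, then at every jet, however singular, $W$ can be chosen to have a limit of rank $s$ along a suitable arc. So singular extremals are also described by $\Einv(L)=0$, in the limit (Theorem \ref{singular}).
\end{enumerate}
The theorem of \cite{KSS} follows from (1) and (2) for $p=1$. The last item concerns the question of Kogan--Olver on the role of $W$. It was shown in \cite{KSS} that all extremals may lie in the locus where a given $W$ degenerates.

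The main observation is that the invariant contact forms are freely generated by those of order zero, even when they are too few to form a coframe. To see this we expand a contact form with the derivatives placed outside, as one does in the definition of the higher Euler operators \cite{An}. The integration by parts that follows is that of \cite{KO}.

\subsection*{Structure of the Article}
Section \ref{S2} contains the theory and all four theorems. In Section \ref{S3} we compute an example without an invariant coframe and show that the results are sharp. The final section states what remains open.

\section{Invariant Variational Problems}\label{S2}

\subsection{Jets of submanifolds}

Let $M$ be a connected manifold of dimension $n=p+m$, where $p,m\ge1$, and let $J^k=J^k(M,p)$ be the space of $k$-jets of $p$-dimensional submanifolds. A chart $(x^i,u^\alpha)$ gives jet coordinates $u^\alpha_\sigma$, total derivatives $D_i$, the horizontal differential $\bar df=\sum D_if\,dx^i$ and the contact forms $\theta^\alpha_\sigma=du^\alpha_\sigma-\sum u^\alpha_{\sigma i}dx^i$. Functions and forms on $J^\infty$ are pulled back from some $J^k$.

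Denote by $\tau$ and $\nu$ the bundles whose fibers at a jet are its tangent and normal spaces. The \emph{order} of a contact 1-form is the largest $|\sigma|$ that occurs in it. Forms of order $0$ are sections of $\nu^*$. The top part of a form of order $k$, its \emph{symbol}, is a section of $S^k\tau\otimes\nu^*$. A total vector field $\xi=\sum\xi^iD_i$ is a section of $\tau$. It acts on forms by the Lie derivative, which we write as $\eta\mapsto\xi\eta$. This action preserves contact forms and multiplies the symbol by $\xi$.

A \emph{Lagrangian} is a $p$-form modulo the contact ideal $\mathcal C$. For $(p+1)$-forms we write $\equiv$ for equality modulo $\mathcal C^2$, and $\sim$ for equality modulo $\mathcal C^2+d\,\mathcal C$. Every $(p+1)$-form is equivalent under $\sim$ to a unique \emph{source form}, that is, a section $\sum\Delta_\alpha\theta^\alpha\wedge dx$ of $\nu^*\otimes\Lambda^p\tau^*$, where $dx=dx^1\wedge\dots\wedge dx^p$. The source form of $d\lambda$ is $\E(\lambda)$, and its components are the classical Euler--Lagrange expressions \cite{An,Vi}. Since all $(p+2)$-forms lie in $\mathcal C^2$, Cartan's formula gives
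\begin{equation}\label{cartan}
\xi(\eta\wedge\lambda)\sim0
\end{equation}
for every total field $\xi$ and contact 1-form $\eta$. All these constructions commute with local diffeomorphisms of $M$.

\subsection{Invariant differential forms}\label{forms}

Let $G$ be a pseudogroup of local diffeomorphisms of $M$, not necessarily defined by differential equations. We assume one of the following:
\begin{itemize}
\item[(T)] $M$ and $G$ are smooth, and $G$ is transitive;
\item[(A)] $M$ and $G$ are real analytic.
\end{itemize}

\begin{definition}
A function on $J^k$ is \emph{rational} if near each $o\in M$ it is a quotient $P/Q$ of polynomials in the $u^\alpha_\sigma$, $|\sigma|\ge1$, whose coefficients are functions on $M$. In case (T) the coefficients are smooth and $Q$ does not vanish identically on the fiber over $o$. In case (A) they are analytic and $Q$ does not vanish identically near that fiber.
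\end{definition}

Forms and other sections are rational if their components are. From now on, invariant objects are rational unless we say otherwise. The invariant functions form the algebra $\A$ of absolute differential invariants.

\begin{lemma}\label{descent}
A nonzero invariant section of an equivariant bundle has, near each point of $M$, a component with rational reciprocal. In particular $\A$ is a field. Invariant sections that are linearly independent over $\A$ have nonzero exterior product.
\end{lemma}

\begin{proof}
In case (T), an invariant section that vanishes on one fiber vanishes on all fibers. In case (A), a section that vanishes near one fiber vanishes by analytic continuation. This proves the first claim. Suppose $\Delta_1\wedge\dots\wedge\Delta_{k-1}\ne0$ and $\Delta_1\wedge\dots\wedge\Delta_k=0$. By the first claim and Cramer's rule, $\Delta_k=\sum_{i<k}c_i\Delta_i$ with rational $c_i$. These coefficients are unique, so they are globally defined and invariant.
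\end{proof}

Choose $t^1,\dots,t^q\in\A$ with $\bar dt^1\wedge\dots\wedge\bar dt^q\neq0$ and $q\le p$ maximal. By Lemma \ref{descent}, for $f\in\A$ we have $\bar df=\sum\p_if\,\bar dt^i$ with $\p_if\in\A$. The \emph{Tresse derivatives} $\p_i$ commute, because $\bar d^2=0$. The form
\[
\eta_f=df-\sum\p_if\,dt^i
\]
is an invariant contact form. If $q<p$, then locally there is a total field $\xi\ne0$ that annihilates the $t^i$, and hence all of $\A$. Thus
\begin{equation}\label{torsion}
\xi\eta_f=0,
\end{equation}
and taking symbols gives $\eta_f=0$. Consequently $q=p$ if and only if $G$ has at least $p$ functionally independent invariants.

Assume $q=p$ for the rest of this subsection. An \emph{invariant horizontal coframe} consists of invariant 1-forms $\omega^1,\dots,\omega^p$ that are independent modulo contact forms. An example is $\omega^i=dt^i$. Let $\D_i$ be the dual total fields, which are rational by Lemma \ref{descent}. For a word $\sigma=(i_1,\dots,i_k)$ put $\D_\sigma=\D_{i_1}\cdots\D_{i_k}$, and call $\sigma$ \emph{ordered} if $i_1\le\dots\le i_k$.

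The ring $\DD$ generated by $\A$ and the $\D_i$ equals $\A[\p_1,\dots,\p_p]$. Its associated graded ring is a polynomial ring, so $\DD$ is a left and right Noetherian domain. It therefore has a division ring of fractions, over which ranks are computed.

Fix an $\A$-basis $\vartheta^1,\dots,\vartheta^s$ of the invariant contact forms of order $0$. By Lemma \ref{descent}, $s\le m$. This choice does not require $q=p$.

\begin{lemma}\label{free}
The forms $\omega^i$ and $\D_\sigma\vartheta^a$, with $\sigma$ ordered, are an $\A$-basis of the space of all invariant 1-forms. Thus the invariant contact forms are a free $\DD$-module with basis $\vartheta^a$.
\end{lemma}

\begin{proof}
Wherever the $\D_i$ are smooth and independent, every contact form has a unique expansion
\begin{equation}\label{outside}
\eta=\sum_{\sigma\text{ ordered}}\D_\sigma(\eta^\sigma),\qquad \eta^\sigma\text{ of order }0.
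\end{equation}
Indeed, the symbol of a form of order $k$ is uniquely a sum $\sum_{|\sigma|=k}\D_\sigma\otimes\eta^\sigma$, and subtracting $\sum_{|\sigma|=k}\D_\sigma(\eta^\sigma)$ lowers the order. If $\eta$ is rational, so are the $\eta^\sigma$.

Elements of $G$ commute with the $\D_i$ and preserve forms of order $0$. If $\eta$ is invariant, uniqueness shows that each $\eta^\sigma$ is invariant, so it is an $\A$-combination of the $\vartheta^a$. By the Leibniz rule, $\eta$ is an $\A$-combination of the $\D_\sigma\vartheta^a$. These forms are independent because their symbols are. Finally, if $\zeta$ is any invariant 1-form, then $\zeta-\sum\zeta(\D_i)\,\omega^i$ is an invariant contact form.
\end{proof}

Let $\mathcal M$ be the $\A$-span of all $\eta_f$. It is a $\DD$-module, since $\p_i\eta_f=\eta_{\p_if}$. Its rank $r$ is the largest number of invariants that satisfy no differential relation as functions of $t^1,\dots,t^p$. By Lemma \ref{free},
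\[
r\le s\le m.
\]
We say that $I^1,\dots,I^N\in\A$ \emph{generate} if every $L\in\A$ satisfies
\begin{equation}\label{gen}
dL=\sum L^\sigma_\mu\,dI^\mu_\sigma,\qquad I^\mu_\sigma=\D_\sigma I^\mu,\quad L^\sigma_\mu\in\A.
\end{equation}
Generators in the sense of the Lie--Tresse theorem have this property, with $L^\sigma_\mu=\p L/\p I^\mu_\sigma$. If the coefficients in \eqref{gen} are not unique, any choice may be used below.

\begin{lemma}\label{finite}
The module $\mathcal M$ is finitely generated, and a finite generating set of invariants exists.
\end{lemma}

\begin{proof}
Let $K$ be the field of rational functions on one fiber of $J^\infty\to M$ in case (T), and near one fiber in case (A). The symbols of contact forms make up a finitely generated graded module over the polynomial ring on $K$ in the symbols of $\p_1,\dots,\p_p$. Choose finitely many elements of $\mathcal M$ whose symbols generate the same submodule as the symbols of all elements of $\mathcal M$.

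The symbol of any $\eta\in\mathcal M$ is then a $K$-combination of symbols of derivatives of the chosen elements. By Lemma \ref{descent} it is also an $\A$-combination of them. Induction on the order shows that the chosen elements generate $\mathcal M$.

Hence finitely many $\eta_f$ generate $\mathcal M$. These $f$, together with the $t^i$, satisfy \eqref{gen}, because each $\p_\sigma f$ is a rational function of the $\D_\rho f$ and $\D_\rho t^i$.
\end{proof}

\subsection{The invariant Euler operator}\label{euler}

Let $\varpi$ be a nonzero invariant Lagrangian. By Lemma \ref{descent}, all the others are $L\,\varpi$ with $L\in\A$. The forms $\vartheta^a\wedge\varpi$ are a basis of the invariant source forms. We define the $m\times s$ matrix $W$ by
\begin{equation}\label{W}
\vartheta^a\wedge\varpi\equiv\sum_\alpha W^a_\alpha\,\theta^\alpha\wedge dx.
\end{equation}
It has rank $s$ at generic points.

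Suppose first that $q=p$, and take $\varpi=\omega^1\wedge\dots\wedge\omega^p$. We have $\D_i\varpi=c_i\varpi$ modulo $\mathcal C$, with $c_i\in\A$. Define adjoints in $\DD$ by $\D_i^*=-\D_i-c_i$, $f^*=f$ for $f\in\A$, and $(ST)^*=T^*S^*$. Then \eqref{cartan} gives, for any function $f$ and contact form $\eta$,
\begin{equation}\label{parts}
f\,S(\eta)\wedge\varpi\sim S^*(f)\,\eta\wedge\varpi,\qquad S\in\DD.
\end{equation}

Each 1-form is the sum of a combination of the $\omega^i$ and a contact part. Let $d_{\mathcal V}f$ be the contact part of $df$, and let $\beta^j_i$ be that of $-\D_i\omega^j=-\D_i\lrcorner\,d\omega^j$. Then $d\varpi\equiv\sum_i\beta^i_i\wedge\varpi$. Applying $\D_i$ to $d_{\mathcal V}f=df-\sum\D_jf\,\omega^j$ and taking contact parts, we get
\[
d_{\mathcal V}\D_if=\D_i\,d_{\mathcal V}f-\sum_j(\D_jf)\,\beta^j_i .
\]
By iteration,
\[
d_{\mathcal V}I^\mu_\sigma=\D_\sigma\,d_{\mathcal V}I^\mu-\sum_{\sigma=\rho i\pi}\sum_j\D_\rho\bigl(I^\mu_{j\pi}\,\beta^j_i\bigr),
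\]
where the sum runs over all splittings of $\sigma$ into a word $\rho$, a letter $i$ and a word $\pi$. Substitute this and \eqref{gen} into $d(L\,\varpi)\equiv(d_{\mathcal V}L+L\sum\beta^i_i)\wedge\varpi$. By \eqref{parts},
\begin{equation}\label{first}
d(L\,\varpi)\sim\Bigl(\sum_\mu\mathcal E_\mu(L)\,d_{\mathcal V}I^\mu-\sum_{i,j}\mathcal H^i_j(L)\,\beta^j_i\Bigr)\wedge\varpi,
\end{equation}
where the invariant Eulerian and Hamiltonian are
\begin{equation}\label{EH}
\mathcal E_\mu(L)=\sum_\sigma\D_\sigma^*L^\sigma_\mu,\qquad
\mathcal H^i_j(L)=\sum_{\mu,\rho,\pi}I^\mu_{j\pi}\,\D_\rho^*L^{\rho i\pi}_\mu-\delta^i_jL .
\end{equation}
The contact forms in \eqref{first} are invariant. So Lemma \ref{free} gives unique operators in $\DD$ with
\begin{equation}\label{AB}
d_{\mathcal V}I^\mu=\sum_a\mathcal A^\mu_a(\vartheta^a),\qquad
\beta^j_i=\sum_a\mathcal B^j_{ia}(\vartheta^a).
\end{equation}
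One more application of \eqref{parts} produces a source form, which must be $\E(L\,\varpi)$:
\[
\E(L\,\varpi)=\sum_a\Bigl(\sum_\mu(\mathcal A^\mu_a)^*\mathcal E_\mu(L)-\sum_{i,j}(\mathcal B^j_{ia})^*\mathcal H^i_j(L)\Bigr)\,\vartheta^a\wedge\varpi .
\]

Now suppose that $q<p$. Then $df=\sum\p_if\,dt^i$ for all $f\in\A$. The chain rule in the coordinate formula for $\E$ gives a finite sum
\begin{equation}\label{small}
\E(L\,\varpi)=\sum_{\sigma\text{ ordered}}\p_\sigma(L)\,\Delta^\sigma,
\end{equation}
where the rational source forms $\Delta^\sigma$ do not depend on $L$. Substitute for $L$ the monomials $t^\rho$ in order of increasing degree. This expresses each $\Delta^\sigma$ as a combination of the invariant forms $\E(t^\rho\varpi)$ with coefficients in $\R[t]$. Hence $\Delta^\sigma$ is globally defined and invariant, so $\Delta^\sigma=\sum_aP^\sigma_a\,\vartheta^a\wedge\varpi$ with $P^\sigma_a\in\A$.

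Together, the two cases prove our main result.

\begin{theorem}[\textbf{Invariant Euler--Lagrange Equations}]\label{main}
Let $G$ be any pseudogroup satisfying {\rm(T)} or {\rm(A)}, acting on submanifolds of any dimension $p$. For every invariant rational Lagrangian $L\,\varpi$ we have
\[
\E(L\,\varpi)=W\cdot\Einv(L),
\]
where $W$ is the matrix \eqref{W} of generic rank $s$, and $\Einv(L)\in\A^s$ is given as follows.
\begin{itemize}
\item[(a)] If $G$ has at least $p$ functionally independent invariants, then an invariant horizontal coframe and a finite generating set exist. For any choice of them,
\[
\Einv(L)=\mathcal A^*\mathcal E(L)-\mathcal B^*\mathcal H(L),
\]
with the ingredients \eqref{EH} and \eqref{AB}.
\item[(b)] Otherwise $\Einv(L)_a=\sum_\sigma P^\sigma_a\,\p_\sigma L$, with finitely many $P^\sigma_a\in\A$ independent of $L$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\omega^i=dt^i$ we have $\mathcal B=0$, and $\mathcal E$ is the ordinary Euler operator in the variables $t^i,I^\mu$. Then $\Einv=\mathcal A^*\circ\mathcal E$, which is the factorization found in \cite{It} for Lie groups.
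\end{remark}

\subsection{Existence of an invariant coframe}

We say that $G$ has an \emph{invariant coframe} if it has an invariant horizontal coframe and $s=m$. Then $W$ is square, and the forms $\omega^i,\D_\sigma\vartheta^a$ are a basis of $T^*J^\infty$ at generic points.

In this subsection $G$ is a Lie pseudogroup whose Lie algebra sheaf $\g$ is transitive. Fix $o\in M$. Let $\g^k$ be the space of $k$-jets at $o$ of fields in $\g$, and let $G^k_o$ be the group of $k$-jets of elements of $G$ that fix $o$. Flows of $\g$ give a smooth family of elements moving $o$ to all nearby points. Hence every $G^k_o$-invariant rational function or section of $\nu^*$ on the fiber $J^k_o$ extends uniquely to a $G$-invariant one.

We use Rosenlicht's theorem \cite{Ro}: an algebraic group action on an irreducible variety has a geometric quotient on a dense invariant open subset, and the function field of this quotient is the field of rational invariants. In particular, the number of independent rational invariants is the codimension of a generic orbit.

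\begin{theorem}\label{size}
Let $G$ be a transitive Lie pseudogroup, not necessarily algebraic.
\begin{itemize}
\item[(a)] If $\dim\g^k=o(k^p)$, then $q=p$ and $r=s=m$. So $G$ has an invariant coframe.
\item[(b)] If $G$ has an invariant coframe, then $\dim\g^k=O(k^p)$.
\item[(c)] Let $k$ be large, let $\Gamma$ be the complex Zariski closure of $G^k_o$, and let $z$ be a generic complex point of $J^k_o$. Then $s$ is the dimension of the subspace of $\nu^*_z$ fixed by the stabilizer $\Gamma_z$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $N^k$ be the group of $k$-jets of diffeomorphisms that fix $o$ and preserve $\g^{k-1}$. It is algebraic and contains $G^k_o$. For $k\geq2$, an element of the kernel of $N^k\to N^{k-1}$ has the form $\mathrm{id}+P$ with $P$ homogeneous of degree $k$. It sends the $(k-1)$-jet of a field $X$ to $X+\p_{X(o)}P$. By transitivity, all $n$ partial derivatives of $P$ lie in the kernel of $\g^{k-1}\to\g^{k-2}$. Since $\dim N^1=n\dim\g^0$, we obtain
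\[
\dim N^k\le n\dim\g^{k-1}=o(k^p).
\]
By Rosenlicht's theorem, $G$ has at least $m\binom{k+p}{p}-o(k^p)$ independent invariants of order $\le k$. So $q=p$, and the same lower bound holds for the dimension over $\A$ of the space of forms of order $\le k$ in $\mathcal M$.

On the other hand, $\mathcal M\subset\DD^s$ has rank $r$, so its projection to some $r$ of the coordinates is injective. Hence that dimension is at most $r\binom{k+p}{p}$. It follows that $r\ge m$.

(b) Work near a point $z\in J^\infty$ at which the coframe is smooth and nondegenerate. Let $V_j$ be the span of the $\omega^i$ and the $\D_\sigma\vartheta^a$ with $|\sigma|\le j$. Choose $l$ so that $V_l$ contains $T^*M$ and $\Lambda^2V_l$ contains all $d\omega^i$ and $d\vartheta^a$. Then $\D_iV_j\subset V_{j+1}$ for $j\ge l$. As $d$ commutes with $\D_i$, each coframe element $\zeta\in V_j$ satisfies $d\zeta\in\Lambda^2V_{j+l}$.

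For a prolonged field $X\in\g$, invariance gives $d(\zeta(X))=-X\lrcorner\,d\zeta$. So if the functions $\zeta(X)$ vanish at $z$ to order $e\geq1$ for all $\zeta\in V_{j+l}$, they vanish to order $e+1$ for $\zeta\in V_j$. Therefore, if $V_{(k+1)l}$ annihilates $X$ at $z$, the $k$-jet of $X$ at the base point of $z$ is zero. Thus $\dim\g^k\le\dim V_{(k+1)l}=O(k^p)$.

(c) This is a standard count of covariants, cf.\ \cite{Do}. The space of complex $\Gamma$-invariant rational sections of $\nu^*$ is stable under conjugation, so it has a real basis, and its dimension is $s$ for large $k$. These sections are the invariant sections over the generic fiber of the Rosenlicht quotient. Their dimension does not change when the function field of the quotient is replaced by its algebraic closure. The fiber then becomes a single orbit $\Gamma/\Gamma_z$, on which invariant sections correspond to $\Gamma_z$-fixed vectors.
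\end{proof}

Growth of order exactly $k^p$ allows both behaviors. On $\R^p\times\R$, the pseudogroup $(x,u)\mapsto(x+c,\,u+f(x))$ preserves the coframe $dx^i,\theta_\sigma$. The pseudogroup $(x,u)\mapsto(x+c,\,g(x)u+f(x))$ has $s=0$, because the stabilizer of a graph rescales $\theta$.

\subsection{Constraints and the number of equations}

The $s$ equations of Theorem \ref{main} may be related by Noether identities. We now remove the redundant equations, and at the same time allow constraints.

Let $\Y$ be $J^\infty$, or a $G$-invariant formally integrable equation in it that is algebraic and irreducible as in \cite{KL}. Precisely, its projections $\Y^k\subset J^k$ are submanifolds, analytic in case (A). They form a tower of surjective submersions over $\Y^0=M$, and their fibers over $M$ are irreducible nonsingular algebraic varieties. Locally on $M$, the equation is given by $D_\sigma F^b=0$ for finitely many polynomials $F^b$, and the forms $dD_\sigma F^b$ span its conormal bundle.

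Rational functions on $\Y$ are defined as before, with the condition on $Q$ imposed on $\Y$. Lemmas \ref{descent} and \ref{finite}, the Tresse derivatives and \eqref{torsion} carry over with the same proofs. In this subsection $\A,q,\DD,\mathcal M,r$ refer to $\Y$. Invariant Lagrangians on $\Y$ are not required to have invariant extensions to $J^\infty$.

Lagrange's rule for a Lagrangian $\lambda$ on $\Y$ reads $\E(\tilde\lambda)=\ell_F^*(\psi)$. Here $\tilde\lambda$ is a local extension of $\lambda$, the operator $\ell_F^*$ is the adjoint of the linearization of $F$, and $\psi$ is the vector of multipliers. Eliminating $\psi$ (cf.\ \cite{Po}) leaves the \emph{Euler--Lagrange system}
\begin{equation}\label{constr}
Z(\E(\tilde\lambda))=0\quad\text{for all $Z$ with }Z\circ\ell_F^*=0,
\end{equation}
where $Z$ runs over rows of total differential operators with rational coefficients on $\Y$. For $\Y=J^\infty$ this is the usual system together with its derivatives. We call two systems \emph{equivalent} if, locally on $M$, each is obtained from the other by applying such operators, chosen independently of the Lagrangian.

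We need a version of Stafford's two-generator theorem for Weyl algebras \cite{St}; see \cite{CL} for fields of Laurent series. Since our coefficient field is different, we give a proof. It follows Stafford's induction and uses the perturbation argument of the cyclic vector lemma \cite[II.1.3]{De}.

\begin{lemma}\label{stafford}
Let $R=\A[\p_1,\dots,\p_q]$. A left submodule of $R^N$ of rank at most $r$ is generated by $r+1$ elements, and by $r$ elements if $q\le1$.
\end{lemma}

\begin{proof}
For $q\le1$ all left ideals of $R$ are principal, so the submodule is free. In general put $R_j=\A[\p_1,\dots,\p_j]$. We first prove the following claim:
\[
\text{if $0\ne b\in R_{j+1}$ and $0\ne v\in R$, then }(Rb+Rvf)\cap R_j\ne0\text{ for some }f\in\A.
\]

Let $B$ consist of the operators whose degree in $\p_{j+2},\dots,\p_q$ is at most that of $v$. It is a free left $R_{j+1}$-module of finite rank, and right multiplication by $b$ is an injective endomorphism of it. So $B/Bb$ is a torsion module. Let $Q$ be the division ring of fractions of $R_j$. Then $X=Q\otimes_{R_j}(B/Bb)$ is a module over $S=Q[\p_{j+1}]$, of finite dimension over $Q$.

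Choose $f$ so that the class $y\in X$ of $vf$ makes $e=\dim_QSy$ maximal. The vectors $\p_{j+1}^iy$, $i<e$, are a basis of $Sy$. Take $0\ne\alpha\in R_{j+1}$ with $\alpha y=0$, and let $y'$ be the class of $vf'$ for any $f'\in\A$. Suppose that $\alpha y'\notin Sy$. Then the $e+1$ vectors
\[
\p_{j+1}^i(y+\e y')\quad(i<e),\qquad \alpha y'
\]
are independent for $\e=0$. They remain so for all but finitely many $\e\in\R$, since a square matrix over $Q$ has finitely many real eigenvalues. For $\e\neq0$ they lie in $S(y+\e y')$, because $\alpha(y+\e y')=\e\alpha y'$. This contradicts the choice of $f$.

Thus $Sy$ contains the class of $\alpha vf'$ for every $f'\in\A$. It therefore contains the classes of all iterated commutators of $\alpha v$ with the $t^i$. One of these is a nonzero element of $\A$, so $Sy$ contains the class of $1$. Clearing denominators proves the claim.

As $R$ is Noetherian, it remains to replace $r+2$ nonzero elements $y_0,\dots,y_r,c$ of the submodule by $r+1$ elements with the same span. After renumbering, $bc=\sum h_iy_i$ with $0\neq b\in R_q$.

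Suppose we have such a relation with $b\in R_{j+1}$. There is also a nontrivial relation $\sum g_iy_i=0$. Since $bc\ne0$ and $R^N$ is torsion-free, the rows $h$ and $g$ are independent. Hence there is a column $w$ over $R$ with $hw=0$ and $v:=gw\ne0$. Take $f$ from the claim and put $y_i'=y_i+w_ifc$. Then
\[
\sum h_iy_i'=bc,\qquad \sum g_iy_i'=vfc.
\]
So $b'c\in\sum Ry_i'$ for some nonzero $b'\in R_j$, while $y_0',\dots,y_r',c$ have the same span as before. After $q$ such steps $b'$ lies in the field $\A$, and $c$ can be discarded.
\end{proof}

If $q=p$, we take $\varpi=dt^1\wedge\dots\wedge dt^p$ and generators $\eta^\mu=\eta_{I^\mu}$, $1\le\mu\le N$, of $\mathcal M$. Writing $\eta_L=\sum S_\mu\eta^\mu$ with $S_\mu\in\DD$, we have $\mathcal E_\mu(L)=S_\mu^*(1)$, in agreement with \eqref{EH}. If $q<p$, we take for $\varpi$ any nonzero invariant Lagrangian.

\begin{theorem}\label{reduced}
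Let $G$ satisfy {\rm(T)} or {\rm(A)}, and let $\Y$ be as above.
\begin{itemize}
\item[(a)] If $q=p$, there is a matrix $\mathcal P$ over $\DD$ such that, for all $L\in\A$, the Euler--Lagrange system of $L\,\varpi$ is equivalent to
\[
\mathcal P\,\mathcal E(L)=0.
\]
One can take $\mathcal P$ with $r$ rows for $p=1$, and with $r+1$ rows for $p>1$. For $\Y=J^\infty$, every such matrix has at least $r$ rows.
\item[(b)] If $q<p$, the system is equivalent to $\mathcal P_1L=\mathcal P_2L=0$ for two fixed operators in $\A[\p_1,\dots,\p_q]$.
\end{itemize}
\end{theorem}

\begin{proof}
Over $\Y$, consider the bundle of total $k$-jets $(D_\sigma\Delta_\alpha)_{|\sigma|\le k}$ of source forms. Let $H^k$ be its quotient by the jets of the forms $\ell_F^*(\psi)$. The latter are exactly the source forms of $\zeta\wedge dx$ with $\zeta$ conormal to $\Y$, so $G$ acts on $H^k$. As in Lemma \ref{descent}, the generic rank of $H^k$ is the same on all fibers in case (T), and near all fibers in case (A). So $H^k$ has rational frames, and that lemma applies to it.

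The rows $Z$ of order $\le k$ in \eqref{constr} are the rational linear functionals on $H^k$. Thus \eqref{constr} says that the class $\E^k(\lambda)\in H^k$ of $\E(\tilde\lambda)$ vanishes for all $k$. For a contact form $\eta$ on $\Y$, let $[\eta]^k\in H^k$ be the class of the source form of $\eta\wedge\varpi$. Neither class depends on the extensions off $\Y$.

(a) By \eqref{parts}, $\E^k(L\,\varpi)=[\eta_L]^k=\sum_\mu[\mathcal E_\mu(L)\,\eta^\mu]^k$. The map $f\mapsto[f\eta^\mu]^k$ is a total differential operator $\sum_\sigma\p_\sigma(f)\,\Delta^{\mu\sigma}$. Substituting monomials in $t$, as for \eqref{small}, shows that the sections $\Delta^{\mu\sigma}$ of $H^k$ are invariant. Let the columns of $W_k$ be an $\A$-basis of their span. Then
\begin{equation}\label{Pk}
\sum_\mu[f_\mu\eta^\mu]^k=W_k\,\mathcal P_k(f)
\end{equation}
for a matrix $\mathcal P_k$ over $\DD$. By Lemma \ref{descent}, $W_k$ has a rational left inverse locally on $M$. Hence \eqref{constr} is equivalent to the equations $\mathcal P_k\mathcal E(L)=0$, $k\geq0$. Let $\mathcal R\subset\DD^N$ be the left module generated by the rows of all $\mathcal P_k$. Any generators of $\mathcal R$ can serve as the rows of $\mathcal P$.

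By Lemma \ref{stafford}, it suffices to show that $\mathcal R$ has rank at most $r$. Let $\sum S_\mu\eta^\mu=0$ be a relation and let $g\in\A$. By \eqref{parts} and \eqref{Pk}, $\mathcal P_k(S^*g)=0$. Since $\A\supset\R[t]$, the operator $\mathcal P_kS^*$ vanishes. There are $N-r$ independent relations. So $\mathcal R$ annihilates $N-r$ independent columns, which gives the bound.

Now let $\Y=J^\infty$, and let $\mathcal P$ be any matrix with the stated property, with $l$ rows. Then $\mathcal A^*\mathcal E(L)=\mathcal U\mathcal P\mathcal E(L)$ for a matrix $\mathcal U$ of total differential operators. Taking $L=g(t)I^\mu$ with polynomials $g$, we get $\mathcal A^*=\mathcal U\mathcal P$. So every column over $\DD$ annihilated by $\mathcal P$ is annihilated by $\mathcal A^*$. The rows of $\mathcal A$ generate $\mathcal M\subset\DD^s$, so $\mathcal A^*$ has rank $r$. Hence $N-l\le N-r$.

(b) We have
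\[
d(L\,\varpi)=\eta_L\wedge\varpi+\sum\p_iL\,dt^i\wedge\varpi+L\,d\varpi .
\]
Take $\xi$ as in \eqref{torsion}. Along the formal solution given by a generic point of $\Y$, we can solve $\xi(g\varpi)=\varpi$ modulo $\mathcal C$ for $g$, to any order. To that order, $\eta_L\wedge\varpi\equiv\xi(g\,\eta_L\wedge\varpi)\sim0$. Hence $[\eta_L]^k=0$.

The other terms contribute total differential operators applied to $\p_iL$ and $L$. Since $D_jf=\sum_i\p_if\,D_jt^i$ for $f\in\A$, the class $\E^k(L\,\varpi)$ has the form \eqref{small}. The construction in (a) now applies with $N=1$ and with $L$ in place of $\mathcal E(L)$. It gives a left ideal $\mathcal R\subset\A[\p_1,\dots,\p_q]$, which has two generators by Lemma \ref{stafford}.
\end{proof}

\subsection{Singular extremals}

We return to $J^\infty$. Theorem \ref{main} identifies the extremals only where $W$ is defined and has rank $s$. The next result treats the remaining jets. Its first part uses neither rationality nor the assumptions (T), (A).

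\begin{theorem}\label{singular}
{\rm(a)} Let $\omega^i$ and $I^1,\dots,I^N$ be smooth and invariant on an invariant open set $U\subset J^\infty$, with the $\omega^i$ everywhere independent modulo contact forms. Then $U$ is a finite disjoint union of invariant locally closed strata, on each of which a formula \eqref{KO} holds for all smooth functions $L=L(I^\mu_\sigma)$. The matrix $W$ is injective at every point of the stratum. The coefficients of $\mathcal A^*,\mathcal B^*$, written to the left of the $\D_\sigma$, are continuous invariant functions on the stratum.

{\rm(b)} In the setting of Theorem \ref{main}, suppose that $G$ has two functionally independent invariants. For every $z\in J^\infty$ there are a basis $\vartheta^a$ and an arc $\gamma(\e)$ with $\gamma(0)=z$, such that $W(\gamma(\e))$ tends to a matrix $W_0$ of rank $s$. Consequently, for every $L\in\A$ for which $\E(L\,\varpi)$ extends continuously to a neighborhood of $z$,
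\[
\E(L\,\varpi)(z)=W_0\cdot\lim_{\e\to0}\Einv(L)(\gamma(\e)),
\]
and $z$ satisfies the Euler--Lagrange equations if and only if this limit is zero.
\end{theorem}

\begin{proof}
(a) Formulas \eqref{outside} and \eqref{first} hold on all of $U$. Write the right side of \eqref{first} as $\sum_\kappa f_\kappa\,\eta^\kappa\wedge\varpi$, where the $f_\kappa$ are the components of $\mathcal E(L)$ and $-\mathcal H(L)$. Expanding $\eta^\kappa$ by \eqref{outside} gives
\[
\E(L\,\varpi)=\sum_{\kappa,\sigma}\D_\sigma^*(f_\kappa)\,\eta^{\kappa\sigma}\wedge\varpi .
\]
The finitely many source forms $\eta^{\kappa\sigma}\wedge\varpi$ are smooth, invariant and independent of $L$. List them in some order. At each point, select those whose values are not combinations of the values of the earlier ones. Define a stratum as the set of points with a given selection. It is determined by rank conditions, so it is locally closed and invariant.

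On a stratum, take the selected forms as the columns of $W$. The other forms are unique combinations of them. The coefficients are continuous by Cramer's rule and invariant by uniqueness. Substituting them gives the formula.

(b) Let $I,I'$ be independent invariants, and let $I,I',W$ be defined on $J^k$. In case (A) we work in $J^k$. In case (T) we work in its fiber through $z$; there $I,I'$ remain independent, since an algebraic relation on one fiber would hold on all fibers. In both cases our functions are meromorphic in coordinates centered at $z$. Arcs are lifted to $J^\infty$ by keeping the higher coordinates constant. We say that a function is defined on an arc if it has a denominator that does not vanish identically there.

We first find an arc on which some invariant vanishes to order exactly $1$. Choose a line $\gamma_0(\e)$ through the origin on which $I,I',W$ are defined and $I$ is not constant, and such that $dI\wedge dI'\ne0$ and $\operatorname{rank}W=s$ for small $\e\ne0$. Consider the invariants on $J^k$ that are defined on $\gamma_0$. Their finite orders in $\e$ form a group $e\mathbb Z$ with $e>0$. Let $t$ be one of order $e$. By subtracting leading terms repeatedly, we expand each of these invariants along $\gamma_0$ as a real Laurent series in $t$.

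Since $t$ is not constant on $\gamma_0$, we may assume that $dt\wedge dI\ne0$ there, after exchanging $I$ and $I'$ if necessary. Choose an analytic vector function $v(\e)$ such that $dt(v)=0$ and $dI(v)$ has a finite order $c$. Put
\[
\gamma=\gamma_0+\e^jv,\qquad j\text{ large},\quad j+c\equiv1\pmod e .
\]
For a fixed meromorphic $f$ defined on $\gamma_0$, Taylor's formula gives
\[
f(\gamma)=f(\gamma_0)+\e^j\,df(v)+O(\e^{2j-C}),
\]
with $C$ independent of $j$. In particular, $W$ still has rank $s$ on $\gamma$.

Let $P(t)$ be a truncation of the Laurent series of $I$ such that $I-P(t)=O(\e^{j+c+1})$ on $\gamma_0$. The polar part of $P$ does not depend on $j$, and $dt(v)=0$. So $P(t(\gamma))-P(t(\gamma_0))=O(\e^{2j-C'})$, with $C'$ independent of $j$. For large $j$, therefore, $I-P(t)$ has order exactly $j+c$ on $\gamma$. The invariant
\[
h=(I-P(t))\,t^{-(j+c-1)/e}
\]
has order $1$ on $\gamma$, as required.

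Among the $s\times s$ submatrices of $W(\gamma(\e))$, take one whose determinant has least order, and let $T_0(\e)$ be its inverse. By Cramer's rule, $W(\gamma)\,T_0$ has no pole, and it contains the identity as a submatrix. Laurent polynomials in $h(\gamma(\e))$ approximate any Laurent series in $\e$ to any order. Hence there is a matrix $T$ over $\R[h,h^{-1}]\subset\A$ such that $WT$ has the same limit on $\gamma$ as $WT_0$. This limit has rank $s$. So $T$ is invertible over $\A$, and it gives the required change of the basis $\vartheta^a$.

For the last assertion, apply to $\E=W\cdot\Einv$ a left inverse of the new $W$ that converges along $\gamma$.
\end{proof}

Part (b) does not require the Lagrangian itself to be defined at $z$. It therefore covers the conformal torsion functional studied in \cite{KSS}, whose extremals all lie where the conformal invariants are undefined.

\section{Computations for particular pseudogroups}\label{S3}

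\subsection{Contact Invariant Variational Problems}

Let $M=\R^4(x,u,v,w)$ and $p=1$. Let $G$ consist of the translations in $x$, combined with the local diffeomorphisms of $\R^3$ that preserve $\alpha=dw-v\,du$. This pseudogroup is transitive and algebraic. Take $\varpi=dx$ and $\D=D_x$. The following objects are invariant:
\[
I=\alpha(\D)=w_1-vu_1,\qquad
\vartheta^1=\alpha-I\,dx=\theta^w-v\,\theta^u,\qquad
\vartheta^2=\D\lrcorner\,d\alpha=u_1\theta^v-v_1\theta^u .
\]

Area-preserving maps of the $(u,v)$-plane lift to $G$. They bring any curve with $(u_1,v_1)\ne0$ to the form $u=x$, $v=0$, and then $w_1=I$. So $I$ generates. The maps $(u,v,w)\mapsto(u+cv,\,v,\,w+cv^2/2)$ fix the normalized curve and send $\theta^u$ to $\theta^u+c\,\theta^v$. Therefore
\[
r=1,\qquad s=2,\qquad m=3,
\]
and there is neither a moving frame nor an invariant coframe.

We compute $d_{\mathcal V}I=\D\vartheta^1-\vartheta^2$ and $\mathcal B=0$. Theorem \ref{main} gives
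\[
\E(L\,dx)=\begin{pmatrix}-v&-v_1\\0&u_1\\1&0\end{pmatrix}
\begin{pmatrix}-\D\mathcal E(L)\\-\mathcal E(L)\end{pmatrix}.
\]
The regular extremals satisfy the single equation $\mathcal E(L)=0$, in agreement with $r=1$. Theorem \ref{singular}(a) gives one more stratum, $u_1=v_1=0$, on which the equation is $\D\mathcal E(L)=0$. For $L=I^2/2$, the regular extremals are the Legendrian curves, and the singular ones are the Reeb orbits traversed at constant speed.

\subsection{A Problem That Needs $r+1$ Equations}

Let $M=\R^p(x)\times\R^p(u)$ with $p\ge2$. Let $G$ consist of the maps $(x,u)\mapsto(x,u+w(x))$, where $w$ is analytic and $\operatorname{div}w=0$. The invariants are generated by $t^i=x^i$ and $I=\operatorname{div}u$, so $r=1$. The Euler--Lagrange equations are
\[
D_1\mathcal E(L)=\dots=D_p\mathcal E(L)=0 .
\]
Suppose they were equivalent to one equation $\mathcal P\mathcal E(L)=0$. Testing on $L=g(x)I$ gives $D_i=\mathcal U_i\mathcal P$ and $\mathcal P=\sum\mathcal V_iD_i$. By the first relation, the symbol of $\mathcal P$ divides the symbols of both $D_1$ and $D_2$, so $\mathcal P$ is a nonzero function. The second relation gives $\mathcal P(1)=0$, a contradiction. Thus the bound $r+1$ in Theorem \ref{reduced} is attained for every $p\ge2$.

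\subsection{Singular Jets}

The limit in Theorem \ref{singular}(b) cannot be replaced by evaluation, even at a jet with trivial stabilizer and under the assumptions of \cite{KSS}. Let $M$ be the space of real polynomials of degree at most $3$ in a variable $y$. Let $G=\R\ltimes M$ be generated by the translations of $M$ and the shifts $f(y)\mapsto f(y+c)$. For curves we have $s=m=3$, by Theorem \ref{size}.

Let $z_\e$ be the infinite jet at $0$ of the line spanned by
\[
f_\e=y(1-\e y)(1-2\e y).
\]
The stabilizer of $z_0$ is trivial, but the shift by $1/\e$ sends $f_\e$ to $f_{-\e}$. Let $\Delta$ be an invariant source form that is continuous near $z_0$. Viewed as a bilinear function on $\nu\times\tau$, it satisfies
\[
\Delta_{z_\e}(y^2,f_\e)=\Delta_{z_{-\e}}\bigl((y+1/\e)^2,f_{-\e}\bigr).
\]
Multiplying by $\e^2$ and letting $\e\to0$, we get $\Delta_{z_0}(1,y)=0$. So no choice of $W$ is continuous and invertible near $z_0$.

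The assumption of two independent invariants is also needed. Let $G$ act on plane curves by $(x,u)\mapsto(x+f(u),\pm u)$, with $f$ analytic. The invariants are the even meromorphic functions of $u$, and $u\,du$ is an invariant Lagrangian. The invariant source forms are $h(u)\,du\wedge dx$ with $h$ odd. Hence $W=h(u)$ has no finite nonzero limit as $u\to0$.

\section{Outlook}

The operators $\mathcal A,\mathcal B$ and the matrix $W$ can be computed without a cross-section, and even without knowing $s$. Given an invariant horizontal coframe and generating invariants, the proof of Theorem \ref{singular}(a) produces them by differentiation and Gaussian elimination.

Some questions are not settled here. In Theorem \ref{singular}(b) the basis $\vartheta^a$ depends on the jet, and we do not know whether finitely many bases suffice for all jets. Theorem \ref{reduced} concerns the multiplier rule on the generic part of a constraint, and does not describe abnormal extremals. Finally, its proof gives no useful bound on the order of the $r+1$ equations.

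\end{document}
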